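\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\vre}{\varepsilon}
\newcommand{\G}{{\sf G}}
\newcommand{\T}{{\sf T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hh}{\widehat h}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Splitting fields of short words]{Splitting fields of short words in arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a random word of length $k$ in the generators of a Zariski dense subgroup of $\SL_d(\Z)$ has doubly transitive Galois group with probability at least $1-Ce^{-ck}$, where $C$ and $c$ depend only on $d$ and the number of generators. It follows that such a word exists with length bounded in terms of $d$ alone.
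A corresponding result holds for every simple algebraic group, with constants that do not depend on the number field or on its degree. We obtain the full Weyl group in types $A_1$ and $A_2$, and in every type when the Lyapunov exponents are well separated.
The proof uses no reduction modulo primes. Its two main steps are a version of Runge's method for product sets and a large deviation estimate which is uniform in the generators. The latter rests on theorems of Breuillard and of Becker and Breuillard.
\end{abstract}

\maketitle

\section{Introduction}

For $\gamma\in\SL_d(\Z)$, let $\Q_\gamma$ be the splitting field of the characteristic polynomial of $\gamma$. For most $\gamma$ its Galois group is the symmetric group $S_d$. This was proved by I.~Rivin \cite{r} and E.~Kowalski \cite{k} for random walks, and by A.~Gorodnik and A.~Nevo \cite{gn} for norm balls. The same phenomenon occurs in thin groups. Let $\Sigma$ be a finite symmetric set generating a Zariski dense subgroup, and let $\gamma_k$ be a product of $k$ independent, uniformly distributed elements of $\Sigma$. Then by \cite{lr},
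$$
\PP\big(\Gal(\Q_{\gamma_k}/\Q)\simeq S_d\big)\ge 1-C_\Sigma\, e^{-c_\Sigma k}.
$$
These results are proved by sieving. A sieve gives no information until $k$ is large in terms of $\Sigma$, because $\Sigma$ may be trivial modulo every prime up to any given bound.

In this paper we ask how much of this behaviour is independent of the group and of its generators, as is the case for exponential growth \cite{emo}. Our main result implies, for example, that
\begin{equation}\label{eq:sl}
\PP\big(\Gal(\Q_{\gamma_k}/\Q)\hbox{ is doubly transitive}\big)\ge 1-Ce^{-ck},
\end{equation}
where $C,c>0$ depend only on $d$ and $|\Sigma|$. For $d\le 3$ a doubly transitive group is $S_d$, and for all $d$ outside a set of density zero it is $A_d$ or $S_d$ (see \cite{cnt}). We shall see that the constants can even be chosen independently of the ambient arithmetic lattice.

Throughout, $\G$ is a simply connected, simple, split algebraic group over $\Q$. We fix a split maximal torus $\T$ with Weyl group $W$, simple roots $\alpha_1,\ldots,\alpha_l$, fundamental weights $\omega_1,\ldots,\omega_l$, and fundamental representations $\pi_1,\ldots,\pi_l$. The dual of $\pi_j$ is denoted by $\pi_{j^*}$. Let $F$ be an arbitrary number field, let $\Sigma\subset\G(F)$ be a finite symmetric set generating a Zariski dense subgroup $\Gamma$, and define $\gamma_k$ as above.

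A regular semisimple element $\gamma\in\G(F)$ is conjugate to some $t\in\T(\overline F)$, and $F_\gamma:=F(t)$ is the field generated by the eigenvalues of $\gamma$. The group $\Gal(F_\gamma/F)$ is isomorphic to
$$
W_\gamma:=\{w\in W:\, wt\hbox{ is a Galois conjugate of $t$ over $F$}\},
$$
which is well defined up to conjugacy. Given $\theta\subset\{1,\ldots,l\}$, we call $\gamma$ {\it $\theta$-generic} if it is regular semisimple and $W_\gamma$ is transitive on the $W$-orbit of $\sum_{j\in\theta}\omega_j$. When $\theta=\{1,\ldots,l\}$, this means that $\Gal(F_\gamma/F)\simeq W$.

\begin{thm}\label{th:arith}
Suppose that $\Gamma$ is relatively compact in $\G(F_v)$ for all but at most $s$ places $v$ of $F$. Then there exists $j$ such that for all $k\ge1$,
$$
\PP\big(\gamma_k\hbox{ is $\{j,j^*\}$-generic}\big)\ge 1-Ce^{-ck},
$$
where $C,c>0$ depend only on $\G$, $s$ and $|\Sigma|$.
\end{thm}

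\begin{cor}\label{c:short}
Under the same assumption, some word in $\Sigma$, of length bounded in terms of $\G$ and $s$ only, is $\{j,j^*\}$-generic for some $j$.
\end{cor}

For $\G=\SL_d$, a $\{j,j^*\}$-generic element has doubly transitive Galois group, which gives \eqref{eq:sl}. In types $A_1$ and $A_2$ its Galois group is all of $W$.

Non-split groups are covered as well. A form of $\G$ over a number field $F_0$ splits over an extension $F/F_0$ of degree bounded in terms of $\G$, and passing to $F$ can only shrink Galois groups. For an $S$-arithmetic subgroup of such a form, $s$ is then bounded in terms of $\G$ and the number of non-compact factors. Thus the constants in Theorem \ref{th:arith} are the same for all these lattices in a given Lie group, although the degrees of their fields of definition may be unbounded.

Our second result specifies the set $\theta$ in terms of the Lyapunov spectrum and needs no arithmeticity assumption. For a place $v$ of $F$ above $p\le\infty$, we set $|\cdot|_v:=|\cdot|_p^{[F_v:\Q_p]/[F:\Q]}$ and fix an extension of this absolute value to $\overline F$. Let $\|\cdot\|_v$ be a corresponding matrix norm. The normalised height of $\Sigma$, introduced in \cite{b}, is
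$$
\hh:=\sum_v\log R_v,\qquad\hbox{where}\quad R_v:=\lim_{k\to\infty}\ \max_{j,\ \gamma\in\Sigma^k}\|\pi_j(\gamma)\|_v^{1/k}.
$$
The Lyapunov vector $\lambda_v$ is the additive function on the characters of $\T$ defined by
$$
\lambda_v(\omega_j):=\lim_{k\to\infty}\frac1k\,\E\log\|\pi_j(\gamma_k)\|_v .
$$

\begin{thm}\label{th:general}
Let $\vre>0$, let $v$ be a place of $F$, and let $\theta=\{j:\,\lambda_v(\alpha_j)\ge\vre\hh\}$. Then for all $k\ge1$,
$$
\PP\big(\gamma_k\hbox{ is $\theta$-generic}\big)\ge 1-Ce^{-ck},
$$
where $C,c>0$ depend only on $\G$, $\vre$ and $|\Sigma|$.
\end{thm}

\begin{remark}{\rm
In the setting of Theorem \ref{th:arith}, $\hh$ is comparable to the largest Lyapunov exponent (see Proposition \ref{p:ld}). Hence Theorem \ref{th:general} gives the full Weyl group, uniformly, whenever all gaps $\lambda_v(\alpha_j)$ at one place are at least a fixed fraction of that exponent. The dependence on $s$ is necessary, as one sees by adjoining to $F$ the eigenvalues of all short words.

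We do not obtain the full Weyl group in Theorem \ref{th:arith} in general, and we do not know whether that stronger statement is true. Proposition \ref{p:sharp} shows that for $\SL_d$, double transitivity cannot be improved in the Diophantine result on which the proof is based.
}\end{remark}

The existence of generic elements in Zariski dense subgroups goes back to G.~Prasad and A.~Rapinchuk \cite{pr}. Exponential estimates for general groups were established in \cite{jkz,lr} and extended to arbitrary thin sets in \cite{bsg}, with constants depending on the generators. Recently O.~Becker and E.~Breuillard \cite{bb} proved a uniform estimate for the probability that $\gamma_k$ lies in a proper subvariety. This does not control Galois groups by itself, since elements with small Galois group can be Zariski dense.

We reduce our problem to theirs by showing that if all the products $x_iy_j$ in a large array have large eigenvalue gaps and small Galois groups, then the array satisfies a fixed polynomial equation. The proof is a form of Runge's method; see \cite{l,lf} for other versions in higher dimensions. Combining expansions at infinity with a combinatorial configuration is the idea of Hilbert's original argument \cite{h}, and dominant roots were used for irreducibility questions in \cite{cz}. The passage from non-density on a fibre product to uniformity is in the spirit of \cite{chm}. Proofs of the conjectures of Vojta and Bombieri--Lang have very recently been announced by L.~Alp\"oge (see \cite[\S1.4]{t}) and in \cite{o}. We do not use them. They concern points of bounded degree, whereas $[F:\Q]$ is unrestricted here.

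\section{Runge's method for product sets}

We denote by $h$ the absolute logarithmic Weil height. With our normalisation, Liouville's inequality reads
\begin{equation}\label{eq:liouville}
\big|\log|z|_v\big|\le [F(z):F]\,h(z)\qquad\hbox{for } z\in\overline F^\times.
\end{equation}
Let $\chi_j=\tr\pi_j$ and $\chi=(\chi_1,\ldots,\chi_l)$. Since $\G$ is simply connected, $\Z[\T]^W=\Z[\chi_1,\ldots,\chi_l]$, and $W$ acts freely on the regular elements of $\T$.

Given a place $v$ and $\gamma\in\G(F)$, we choose $t_\gamma\in\T(\overline F)$ conjugate to the semisimple part of $\gamma$ and satisfying $|\alpha_i(t_\gamma)|_v\ge1$ for all $i$. For $\vre>0$ and $B\ge1$, consider the conditions
\begin{equation}\label{eq:size}
h(\omega_i(t_\gamma))\le B\quad\hbox{for all }i,\qquad
\log|\alpha_j(t_\gamma)|_v\ge\vre B\quad\hbox{for all }j\in\theta.
\end{equation}
Let $\Omega=\Omega(F,v,\theta,\vre,B)$ be the set of regular semisimple elements of $\G(F)$ which satisfy \eqref{eq:size} and are not $\theta$-generic.

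\begin{prop}\label{p:runge}
For every $\vre>0$, there exist $r,B_0\ge1$ and a nonzero regular function $P\in\Q[\G^{2r}]$, depending only on $\G$ and $\vre$, with the following property. For all $F$, $v$, $\theta$ and $B\ge B_0$, if $x_1,\ldots,x_r,y_1,\ldots,y_r\in\G(F)$ satisfy $x_iy_j\in\Omega$ for all $i,j$, then
$$
P(x_1,\ldots,x_r,y_1,\ldots,y_r)=0.
$$
\end{prop}

The reason is that each of the $r^2$ products gains a constant factor in a dimension count, while the cost is only $e^{O(r\log r)}$. We first check that the products are independent. Put $m=r^2$, and let $\mu_1,\ldots,\mu_m:\G^{2r}\to\G$ be the maps $({\bf x},{\bf y})\mapsto x_iy_j$.

\begin{lem}\label{l:indep}
Let $U$ be a dense Zariski open subset of $\G(\C)$, and let $Y\to U$ be a connected unramified Galois cover with finite group $Q$. Then the fibre product of the covers $\mu_\nu^*Y$ over $\bigcap_\nu\mu_\nu^{-1}(U)$ is connected.
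\end{lem}

\begin{proof}
Let $M\subset Q^m$ be the monodromy group. Each $\mu_\nu$ is a trivial fibration with connected fibres, so $M$ projects onto every factor. Hence the intersection of $M$ with the $\nu$-th factor is a normal subgroup of $Q$.

Let $Z$ be an irreducible divisor in the complement of $U$. For $\nu'\ne\nu$ the map $(\mu_\nu,\mu_{\nu'})$ is onto $\G^2$. Therefore a general point of the irreducible divisor $\mu_\nu^{-1}(Z)$ is mapped into $U$ by every $\mu_{\nu'}$ with $\nu'\ne\nu$. A small loop around this divisor gives an element of $M$ which lies in the $\nu$-th factor and is conjugate there to the monodromy around $Z$. As $\G(\C)$ is simply connected, these monodromies normally generate $Q$. Thus $M=Q^m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:runge}]
In this proof $C,C_1$ denote constants depending only on $\G$. Let $W_\theta$ be the common stabiliser of the weights $\omega_j$, $j\in\theta$. It is also the stabiliser of their sum.

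We begin with a single element $\gamma\in\Omega$. Put $t=t_\gamma$, and let $H=W_\gamma$ be defined using this $t$. By \eqref{eq:liouville} and \eqref{eq:size}, every fixed $f\in\Q[\T]$ satisfies
\begin{equation}\label{eq:fixed}
h(f(t))\ll_f B,\qquad\hbox{and}\qquad \big|\log|f(t)|_v\big|\ll_f B\quad\hbox{if }f(t)\ne0.
\end{equation}
Fix $\xi=\xi_H\in\Z[\T]$ whose stabiliser in $W$ is $H$, for instance the sum of the $H$-orbit of a regular weight. Then $\xi(t)\in F$. The degree of $\xi$ over $\Q(\T)^W=\Q(\chi)$ is $n=[W:H]$. Its degree over
$$
\Q(\T)^{W_\theta}=\Q(\chi,\omega),\qquad \omega:=(\omega_j)_{j\in\theta},
$$
is $n'=[W_\theta:W_\theta\cap H]$. Since $\gamma$ is not $\theta$-generic, $HW_\theta\ne W$, and so $n'<n$. In particular,
\begin{equation}\label{eq:gain}
n/n'\ge 1+|W|^{-1}.
\end{equation}
There are integral polynomials $b,b_{pq}$, depending only on $H$ and $\theta$, such that $b(\chi,\omega)\ne0$ and
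\begin{equation}\label{eq:relation}
b(\chi,\omega)\,\xi^p=\sum_{0\le q<n'}b_{pq}(\chi,\omega)\,\xi^q\qquad(0\le p<n)
\end{equation}
in $\Z[\T]$.

Next we approximate $\omega(t)$ by $W$-invariant functions. Every weight of $\pi_j$ other than $\omega_j$ has the form $\omega_j-\alpha_j-\sum_i c_i\alpha_i$ with $c_i\ge0$. Hence for $j\in\theta$ and every integer $J\ge1$,
$$
\big|\chi_j(t^J)\,\omega_j(t)^{-J}-1\big|_v\le \dim(\pi_j)\, e^{-\vre JB}.
$$
We take $B_0$ so large that the right hand side is at most $1/2$. Then the numbers $z_j:=\chi_j(t^{J+1})/\chi_j(t^J)$ satisfy
$$
|z_j-\omega_j(t)|_v\le e^{CB-\vre JB}.
$$
The function $t\mapsto\chi_j(t^J)$ is a polynomial in $\chi$ of degree $O(J)$, since only monomials with highest weight at most $J\omega_j$ occur in it. Therefore we can write
$$
b_{pq}(\chi(t),z)=A_{pq}(\chi(t))/\Delta,
$$
where $\Delta$ is a fixed power of $\prod_{j\in\theta}\chi_j(t^J)$, and the $A_{pq}$ are integral polynomials of degree at most $CJ$ depending only on $H$, $\theta$ and $J$. Suppose that $b(\chi(t),\omega(t))\ne0$. Then \eqref{eq:fixed} and \eqref{eq:relation} give
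\begin{equation}\label{eq:approx}
\Big|\xi(t)^p-\sum_{0\le q<n'}A_{pq}(\chi(t))\,\eta_q\Big|_v\le e^{CB-\vre JB}\qquad(0\le p<n),
\end{equation}
where $\eta_q:=\xi(t)^q/\big(\Delta\, b(\chi(t),\omega(t))\big)$ does not depend on $p$.

Now we turn to the $m$ products $\mu_\nu({\bf x},{\bf y})\in\Omega$, and attach the index $\nu$ to the corresponding objects. For given $r$ there are finitely many possibilities for $(\theta,H_1,\ldots,H_m)$. Our choice of $r$ will not depend on them, so it suffices to construct $P$ and $B_0$ for each possibility separately, and then take the product of the functions and the largest $B_0$.

Let $\mathcal R_D\subset\Q[\G^{2r}]$ be the space of functions which are polynomials of degree at most $D$ in the $\chi_i\circ\mu_\nu$. For large $D$, its dimension is a polynomial in $D$ of degree at most $2r\dim\G$. We put
$$
J=KD,\qquad K=\lceil 3C_1m/\vre\rceil,
$$
where $C_1$ is the constant in \eqref{eq:two} below. We look for elements $f_{\bf p}\in\mathcal R_D$, indexed by the vectors ${\bf p}$ with $0\le p_\nu<n_\nu$, such that
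\begin{equation}\label{eq:system}
\sum_{\bf p}f_{\bf p}\prod_{\nu=1}^m A^{(\nu)}_{p_\nu q_\nu}(\chi\circ\mu_\nu)=0
\qquad\hbox{for all ${\bf q}$ with }0\le q_\nu<n'_\nu.
\end{equation}
The left hand sides belong to $\mathcal R_{\Lambda D}$, where $\Lambda=\lceil 1+CmK\rceil\ll_\vre r^4$. So this linear system over $\Q$ has $\dim\mathcal R_D\cdot\prod_\nu n_\nu$ unknowns and at most $\dim\mathcal R_{\Lambda D}\cdot\prod_\nu n_\nu'$ equations. We fix $r$ so large that
$$
\big(1+|W|^{-1}\big)^{r^2}>\Lambda^{2r\dim\G}.
$$
By \eqref{eq:gain}, the unknowns outnumber the equations when $D$ is large. We fix such a $D$ and a nonzero solution $(f_{\bf p})$. We represent each $f_{\bf p}$ by a polynomial of degree at most $D$, and define $\Phi\in\Q[\T^m]$ by
$$
\Phi(t_1,\ldots,t_m):=\sum_{\bf p}f_{\bf p}\big(\chi(t_1),\ldots,\chi(t_m)\big)\prod_{\nu=1}^m\xi_\nu(t_\nu)^{p_\nu}.
$$
Note that $\Phi$ does not depend on $F$, $v$ or $B$.

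Let $\phi$ be the value of $\Phi$ at the point $(t_\nu)$ coming from our array, and suppose that none of the numbers $b_\nu(\chi(t_\nu),\omega(t_\nu))$ is zero. We have $\phi\in F$. If every $\xi_\nu(t_\nu)^{p_\nu}$ is replaced by its approximation from \eqref{eq:approx}, then the sum defining $\phi$ becomes zero by \eqref{eq:system}. Together with \eqref{eq:fixed}, this yields
\begin{equation}\label{eq:two}
h(\phi)\le C_1mDB+C_\Phi,\qquad
\log|\phi|_v\le C_1mDB-\vre JB+C_\Phi,
\end{equation}
where $C_\Phi$ depends only on the polynomials $f_{\bf p}$. Since $\vre J\ge3C_1mD$, these bounds and \eqref{eq:liouville} force $\phi=0$ once $B_0>2C_\Phi/(C_1mD)$. We conclude that in all cases the function
$$
\Psi:=\Phi\cdot\prod_\nu b_\nu(\chi(t_\nu),\omega(t_\nu))
$$
vanishes at our point. The product of all $W^m$-translates of $\Psi$ is a polynomial in the $\chi(t_\nu)$. It defines a function $P\in\Q[\G^{2r}]$, and $P({\bf x},{\bf y})=0$.

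It remains to show that $P\ne0$. Let $U$ be the set of regular semisimple elements and
$$
Y=\{(g,t)\in U\times\T:\,\chi(g)=\chi(t)\}.
$$
This is a $W$-cover of $U$. It is connected because it is the image of $\G\times\T^{\rm reg}$ under $(g,t)\mapsto(gtg^{-1},t)$. By Lemma \ref{l:indep}, the fibre product $\widetilde Y$ of its $m$ pullbacks is irreducible, with Galois group $W^m$ over $\C(\G^{2r})$. The functions $\xi_\nu(t_\nu)$ generate the fixed field of $\prod_\nu H_\nu$, which has degree $\prod_\nu n_\nu$. The monomials $\prod_\nu\xi_\nu(t_\nu)^{p_\nu}$ span this field, so they form a basis of it. Hence $\Phi$ is nonzero on $\widetilde Y$. So are the factors $b_\nu$, because each $t_\nu:\widetilde Y\to\T$ is dominant. Thus $P$ is the norm of a nonzero function, and the proposition follows.
\end{proof}

We close this section by showing that the proposition fails for doubly transitive Galois groups. This is not needed for the main theorems.

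\begin{prop}\label{p:sharp}
Let $\G=\SL_d$ with $d\ge4$, and let $H\ne S_d$ be a doubly transitive subgroup. For all $r\ge2$, $B_0\ge1$ and nonzero $P\in\Q[\G^{2r}]$, there exist $F$, $v$, $B\ge B_0$ and $({\bf x},{\bf y})\in\G(F)^{2r}$ with $P({\bf x},{\bf y})\ne0$ such that every $x_iy_j$ is regular semisimple, satisfies \eqref{eq:size} with $\theta=\{1,d-1\}$ and $\vre=1/(2d)$, and has Galois group conjugate to a subgroup of $H$.
\end{prop}

\begin{proof}
Let $u(\tau)=\hbox{Id}+\tau E_{1d}$. Then
$$
\det(z-u(\tau)g)=\det(z-g)+\tau z\,\psi_g(z),
$$
where $\pm\psi_g$ is the minor of $z-g$ that omits the first row and the last column. If the first column of $g$ is the last basis vector, then $\pm\psi_g$ is the characteristic polynomial of the central block. Hence for general $g$, the polynomial $\psi_g$ has degree $d-2$, nonzero constant term and monodromy group $S_{d-2}$.

By Lemma \ref{l:indep} and Hilbert's irreducibility theorem, there is $({\bf g},{\bf y})\in\G(\Q)^{2r}$ with $P({\bf g},{\bf y})\ne0$ such that the characteristic polynomials of the $g_iy_j$ have joint Galois group $S_d^m$, and the $\psi_{g_iy_j}$ have degree $d-2$ and joint Galois group $S_{d-2}^m$. Put $x_i=u(\tau)g_i$. Specialising to $\tau=0$ shows that the $x_iy_j$ have joint Galois group $S_d^m$ over $\Q(\tau)$. At $\tau=\infty$, each of them has one eigenvalue of order $\tau$, one of order $\tau^{-1}$, and $d-2$ eigenvalues tending to the roots of $\psi_{g_iy_j}$. So this place is unramified, with decomposition group $S_{d-2}^m$.

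Let $X$ be the smooth projective curve corresponding to the subgroup $H^m$. Since $HS_{d-2}=S_d$, it has just one closed point above $\infty$. The residue field $\kappa$ of this point has degree $[S_d:H]^m\ge4$. By the Riemann--Roch theorem, for large $N$ there are functions
$$
f_{a,a'}=a\tau^N+a'\tau^{N-1}+O(\tau^{N-2})
$$
on $X$, regular away from infinity and depending $\Q$-linearly on $(a,a')\in\kappa^2$.

Fix an Archimedean place $w$ of $\kappa$. Dirichlet's unit theorem provides units $a$ and integers $M\to\infty$ such that $a\to0$ at $w$, while $|a|\asymp M$ at the other Archimedean places. Along a subsequence, $f_{a,M}/M$ converges to a meromorphic function on $X(\C)$. The limit has poles of order $N-1$ at the one or two points corresponding to $w$, and of order $N$ at the other points at infinity. Hence exactly one zero of $f_{a,M}$ tends to each point corresponding to $w$, and $\tau$ stays bounded on the remaining zeros.

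Let $F$ be the field of definition of such an escaping zero, $v$ the associated Archimedean place, and $\tau_0\in F$ the value of $\tau$. The number $\tau_0$ is a root of the norm of $f_{a,M}$. This norm is a polynomial in $\tau$ of fixed degree, with leading coefficient $\pm1$ and bounded denominators. It follows that
$$
h(\tau_0)=\log|\tau_0|_v+O(1)\to\infty.
$$
At $\tau=\tau_0$ the eigenvalues of $\gamma=x_iy_j$ have height at most $h(\tau_0)+O(1)$, and $\log|\alpha(t_\gamma)|_v=h(\tau_0)+O(1)$ for $\alpha=\alpha_1,\alpha_{d-1}$. So for large $M$, condition \eqref{eq:size} holds with $B=d\,h(\tau_0)\ge B_0$, the products are regular semisimple, and $P({\bf x},{\bf y})\ne0$. Since $\tau_0$ lifts to $X(F)$, the joint Galois group over $F$ lies in a conjugate of $H^m$.
\end{proof}

\section{Uniform large deviations}

We use two known results. The height gap theorem of Breuillard \cite{b} states that there is $h_0>0$, depending only on $\G$, such that
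\begin{equation}\label{eq:gap}
\hh\ge h_0
\end{equation}
for every $F$ and every finite $\Sigma\subset\G(F)$ generating a Zariski dense subgroup.

The second is the theorem of Becker and Breuillard \cite[Th.~1.3]{bb}. If one step of the walk lies in any given coset of a proper algebraic subgroup with probability at most $1-\beta$, then every proper closed subvariety $V\subset\G_\C$ satisfies
\begin{equation}\label{eq:bb}
\PP(\gamma_k\in V)\ll\deg(V)\,e^{-c\beta k},
\end{equation}
with constants depending only on $\G$. We may take $\beta=1/|\Sigma|$. Indeed, if the symmetric set $\Sigma$ lies in a coset $gL$, then $L$ contains $\langle\Sigma^2\rangle$. This group has index at most two in $\Gamma$ and is therefore Zariski dense.

\begin{prop}\label{p:ld}
{\rm (i)} For every $\eta>0$ there exist $C,c>0$, depending only on $\G$, $|\Sigma|$ and $\eta$, such that for all $v$, $j$ and $k$,
$$
\PP\Big(\big|\log|\omega_j(t_{\gamma_k})|_v-k\lambda_v(\omega_j)\big|>\eta k\hh\Big)\le Ce^{-ck}.
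$$
{\rm (ii)} Under the assumption of Theorem \ref{th:arith}, there exist $v$ and $j$ with $\lambda_v(\omega_j)\ge c_0\hh$, where $c_0>0$ depends only on $\G$, $|\Sigma|$ and $s$.
\end{prop}

\begin{proof}
Unless indicated otherwise, constants depend only on $\G$ and $|\Sigma|$. By \eqref{eq:gap}, additive constants can be absorbed into multiples of $\hh$. We fix $v$ and $j$, put $n=\dim\pi_j$ and $\lambda=\lambda_v(\omega_j)\in[0,\hh]$, and identify group elements with their images under $\pi_j$ in $\mathcal A=\hbox{Mat}_n(F)$. Note that $|\omega_j(t_\gamma)|_v$ is the spectral radius of $\gamma$.

We first choose a norm adapted to $\Sigma$. By Burnside's theorem $\Gamma$ spans $\mathcal A$, so $\mathcal A$ has a basis $(g_i)$ consisting of words of length less than $n^2$. The eigenvalues of a word of length $k\ge1$ have height at most $k\hh$, and hence its trace has height $O(k\hh)$. The coordinates $a_i$ of $a\in\mathcal A$ are obtained from the traces $\tr(ag_i)$ by inverting the matrix $(\tr(g_ig_{i'}))$. Thus the coordinates of a word of length $k$ have height $O(k\hh)$, and the structure constants of $\mathcal A$ have height $O(\hh)$. By \eqref{eq:liouville}, for a suitable $C_0$ the norm
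$$
\|a\|:=e^{C_0\hh}\max_i|a_i|_v
$$
is submultiplicative. It dominates the spectral radius, and
\begin{equation}\label{eq:trivial}
0\le\log\|\gamma\|\ll k\hh\qquad\hbox{for }\gamma\in\Sigma^k.
\end{equation}
The map $\mathcal A\otimes\mathcal A\to\hbox{End}_F(\mathcal A)$ sending $a\otimes b$ to $x\mapsto axb$ is a linear isomorphism. Its matrix, and hence the inverse matrix, has entries of height $O(\hh)$. The same is true of the trace form. Therefore
\begin{equation}\label{eq:basis}
\max_i\|ag_ib\|\ge e^{-C\hh}\|a\|\,\|b\|,\qquad \max_i|\tr(ag_i)|_v\ge e^{-C\hh}\|a\|.
\end{equation}

Next we use Liouville's inequality to turn \eqref{eq:bb} into a metric statement, in the manner of \cite{bg}. Let $\ell$ be a linear form on $\mathcal A$. If $n^2$ words of length $q\ge1$ are linearly independent, Cramer's rule expresses the $g_i$ through them with coefficients of height $O(q\hh)$. Hence, for $C$ large, the words $\gamma\in\Sigma^q$ with
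$$
|\ell(\gamma)|_v<e^{-Cq\hh}\max_i|\ell(g_i)|_v
$$
lie in a hyperplane of $\mathcal A$. This hyperplane cuts out a proper subvariety of $\G$ of bounded degree. By \eqref{eq:bb} and \eqref{eq:basis}, we obtain for all $a,b\in\mathcal A$,
\begin{align}
\PP\big(\|a\gamma_qb\|<e^{-Cq\hh}\|a\|\,\|b\|\big)&\le Ce^{-cq},\label{eq:insert}\\
\PP\big(|\tr(a\gamma_q)|_v<e^{-Cq\hh}\|a\|\big)&\le Ce^{-cq}.\label{eq:trace}
\end{align}

For $a\ne0$, consider the defect $\log\|a\|+\log\|\gamma_k\|-\log\|a\gamma_k\|$. It is nonnegative, and it is $O(k\hh)$ by \eqref{eq:trivial}. For $q\le k$ we write $\gamma_k=\gamma_qb$ and condition on $b$. Then \eqref{eq:insert} and \eqref{eq:trivial} show that the defect is $O(q\hh)$ outside an event of probability $Ce^{-cq}$. Summing over $q$, we find that its expectation is at most $C_2\hh$, for all $a$ and $k$. In other words, $u_k:=\E\log\|\gamma_k\|$ satisfies
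\begin{equation}\label{eq:drift}
u_k-C_2\hh\le\E\log\|a\gamma_k\|-\log\|a\|\le u_k.
\end{equation}
Thus $u_k$ is subadditive and $u_k-C_2\hh$ is superadditive, which gives
\begin{equation}\label{eq:fekete}
k\lambda\le u_k\le k\lambda+C_2\hh.
\end{equation}

To prove (i), we may assume that $\eta$ is small and that $k$ is large in terms of $\eta$. Put $L=\lceil 4C_2/\eta\rceil$. The increments of the sequence $\log\|\gamma_{iL}\|$ are $O(L\hh)$. By \eqref{eq:drift} and \eqref{eq:fekete}, their conditional expectations differ from $L\lambda$ by at most $\eta L\hh/4$. The Azuma--Hoeffding inequality now yields
$$
\PP\big(\big|\log\|\gamma_k\|-k\lambda\big|>\eta k\hh\big)\le C_\eta e^{-c_\eta k}.
$$
This bounds the spectral radius of $\gamma_k$ from above. From below, the spectral radius is at least $|\tr\gamma_k|_v/n$. Let $q=\lceil\eta k\rceil$. We apply the last estimate to $a=\gamma_{k-q}$, and \eqref{eq:trace} to the remaining $q$ steps. It follows that $\log|\tr\gamma_k|_v\ge k\lambda-O(\eta k\hh)$ outside an exponentially small event. Rescaling $\eta$ gives (i).

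To prove (ii), we note that $R_v=1$ wherever $\Gamma$ is relatively compact. So we can choose $v$ and $j$ such that the joint spectral radius of $\pi_j(\Sigma)$ at $v$ is at least $e^{\hh/s}$. Then for every $q$ there is a word $g$ of length $q$ with $\log\|g\|\ge q\hh/s$. If $L$ is large in terms of $q$ and $|\Sigma|$, then with probability at least $1/2$ this word occurs among the first $L$ letters of the walk. In that case $g=\gamma_i^{-1}\gamma_{i+q}$ for some $i\le L-q$. Since all determinants are $1$, the Cayley--Hamilton theorem gives
$$
\log\|\gamma^{-1}\|\le(n-1)\log\|\gamma\|+C\hh.
$$
Hence, with probability at least $1/2$, there is a time $i\le L$ at which
$$
\log\|\gamma_i\|\ge M\hh,\qquad M:=(q/s-C)/n.
$$
We choose $q$ so that $M\ge3C_2+2$. Applying \eqref{eq:drift} at the first such time, and using $\log\|\gamma_L\|\ge0$ when there is none, we get
$$
u_L\ge\tfrac12(M-C_2)\hh\ge(C_2+1)\hh.
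$$
By \eqref{eq:fekete}, $\lambda\ge\hh/L$, as required.
\end{proof}

\section{Proof of the main theorems}

We start with Theorem \ref{th:general}. Let $r$, $B_0$ and $P$ be given by Proposition \ref{p:runge} for the parameter $\vre/2$, and put
$$
B=k\hh,\qquad\Omega=\Omega(F,v,\theta,\vre/2,B).
$$
By \eqref{eq:gap}, we have $B\ge B_0$ for all $k\ge B_0/h_0$. Bounded values of $k$ are absorbed in the constant $C$.

The numbers $\omega_i(t_{\gamma_k})$ are eigenvalues of a word of length $k$, so their heights are at most $B$. The simple roots are fixed linear combinations of the fundamental weights. Hence Proposition \ref{p:ld}(i), with $\eta$ small in terms of $\vre$, shows that $\log|\alpha_j(t_{\gamma_k})|_v\ge\vre B/2$ for all $j\in\theta$, outside an event of probability $Ce^{-ck}$. By \eqref{eq:bb}, the same bound holds for the probability that $\gamma_k$ is not regular semisimple. It therefore remains to estimate $p:=\PP(\gamma_k\in\Omega)$.

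We write $\gamma_k=xy$, where $x$ and $y$ are independent walks of lengths $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Let $x_1,\ldots,x_r$ and $y_1,\ldots,y_r$ be independent copies of $x$ and $y$. We apply Jensen's inequality twice, conditioning first on the $x_i$ and then on $y_1$:
$$
\PP(x_iy_j\in\Omega\hbox{ for all }i,j)\ge\PP(x_iy_1\in\Omega\hbox{ for all }i)^r\ge p^{r^2}.
$$
By Proposition \ref{p:runge}, it follows that
$$
p^{r^2}\le\PP\big(P({\bf x},{\bf y})=0\big).
$$
Now we substitute the $2r$ variables into $P$ one at a time. Suppose that the function obtained so far is not identically zero. Then the values of the next variable which make it identically zero lie in a proper subvariety of $\G$, of degree bounded in terms of $P$. By \eqref{eq:bb}, the right hand side is therefore $O(e^{-ck})$. Since $r$ and $P$ depend only on $\G$ and $\vre$, this proves Theorem \ref{th:general}.

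For Theorem \ref{th:arith}, Proposition \ref{p:ld}(ii) provides $v$ and $i$ with $\lambda_v(\omega_i)\ge c_0\hh$. As $\omega_i$ is a nonnegative combination of simple roots, there is $j$ with $\lambda_v(\alpha_j)\ge\vre\hh$, where $\vre$ depends only on $\G$, $s$ and $|\Sigma|$. Since $\Sigma$ is symmetric, $\gamma_k^{-1}$ has the same law as $\gamma_k$. Hence dual representations have the same Lyapunov exponent, and $\lambda_v(\alpha_{j^*})=\lambda_v(\alpha_j)$. The set $\theta$ of Theorem \ref{th:general} thus contains $j$ and $j^*$. A $\theta$-generic element is $\theta'$-generic for every $\theta'\subset\theta$, so Theorem \ref{th:arith} follows.

To deduce Corollary \ref{c:short}, we use that a finite set generating a Zariski dense subgroup of $\G$ has a subset with the same property whose size is bounded in terms of $\G$ (see \cite{bb}). We apply Theorem \ref{th:arith} to this subset together with its inverses, and choose $k$ with $Ce^{-ck}<1$.

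Finally, we verify \eqref{eq:sl}. For $\G=\SL_d$ we have $j^*=d-j$, so we may assume that $j\le d/2$. If $\gamma$ is $\{j,j^*\}$-generic, then $W_\gamma\subset S_d$ is transitive on ordered pairs of disjoint $j$-element subsets. For a partition $\nu$ of $d$, let $M^\nu$ be the permutation representation on ordered set partitions of shape $\nu$. By Young's rule, $M^\nu$ embeds in $M^{\nu'}$ whenever $\nu$ dominates $\nu'$. Comparing invariant vectors, we see that transitivity for the shape $\nu'$ implies transitivity for $\nu$.

If $2j<d$, then $(d-2,1,1)$ dominates the partition with parts $d-2j$, $j$, $j$, and so $W_\gamma$ is doubly transitive. If $2j=d\ge4$, then $(d-1,1)$ and $(d-2,2)$ dominate $(j,j)$, so $W_\gamma$ is transitive on points and on unordered pairs. Its order is then even, so it contains an element interchanging two points, and it is again doubly transitive. The case $d=2$ is immediate. Since $\SL_d(\Z)$ is relatively compact at every finite place, \eqref{eq:sl} follows from Theorem \ref{th:arith} with $s=1$.

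\end{document}
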